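\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ev}{ev}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Fractional growth of mapping class sets via linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Manin showed that for each rational $r>4$ there are simply connected finite
  complexes $X$ and $Y$ between which the $L$-Lipschitz maps represent
  $L^{r+o(1)}$ homotopy classes.  Berdnikov and Manin later sharpened this to
  $\Theta(L^r)$.  Both proofs depend on general theorems about the size of
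  Lipschitz homotopies.  We give an elementary proof using different spaces, for
  which the necessary maps come from linear maps of tori.  It yields growth
  $\Theta(L^r)$ for each rational $r>2$, always with $Y=S^2$.
\end{abstract}
\maketitle

\section{Introduction}

Given finite complexes $X$ and $Y$ with piecewise Riemannian metrics, write
$g_{[X,Y]}(L)$ for the number of homotopy classes of maps $X \to Y$ that contain
an $L$-Lipschitz map.  This is the \emph{growth function} of $[X,Y]$.  Changing
the metrics alters Lipschitz constants by a bounded factor, so a statement such
as $g_{[X,Y]}(L)=\Theta(L^r)$ does not depend on them.

The first computations are due to Gromov \cite{GrHED}, who went on to conjecture
\cite[Ch.~7]{GrMS} that for simply connected $Y$ the growth is always an integer
power of $L$.  Manin and Weinberger \cite{IRMC} proved a polynomial upper bound,
but also found a counterexample with growth $L^8\log L$.  Manin \cite{zoo} then
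showed that even the exponent need not be an integer: for each rational $r>4$ he
built simply connected $X$ and $Y$ whose growth is $O(L^r)$ and exceeds
$L^{r-\varepsilon}$ for every $\varepsilon>0$ and all large $L$.

The hard part of that result is the lower bound.  Manin's $X$ is a wedge of two
spheres with a cell attached along an iterated Whitehead product.  Extending a
map efficiently over this cell requires a homotopy of nearly linear size between
two maps to the wedge, and this is supplied by the quantitative rational homotopy
theory of \cite{PCDF}.  Berdnikov and Manin \cite{scal} later obtained homotopies
of linear size from their theory of scalable spaces, and deduced that
$\Theta(L^r)$ occurs for each rational $r \geq 4$.  These developments are
surveyed in \cite{Pansu}.

Here we prove the following, which contains both existence theorems.
\begin{thmA} \label{main}
  Let $r>2$ be rational.  Then some simply connected finite simplicial complex
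  $X$ satisfies $g_{[X,S^2]}(L)=\Theta(L^r)$.  In particular,
  $\log_L g_{[X,S^2]}(L) \to r$ as $L \to \infty$.
\end{thmA}
The proof uses no Whitehead products, no minimal models, and no theorem on
Lipschitz homotopies.  The only maps we have to extend with a controlled
Lipschitz constant take values in an interval.

\subsection*{Techniques}
Write $r=k/d$.  We view $S^2$ as a $2$-torus modulo $\pm1$, and build $X$ from a
larger torus modulo $\pm1$.  The lattice of the larger torus consists of pairs of
homogeneous polynomials of degree $d$ in $k$ variables.  Evaluation at a point
$v \in \Z^k$ is a linear map from this lattice to $\Z^2$ of norm $O(|v|^d)$, so
we get about $L^{k/d}$ maps with Lipschitz constant $L$.  To rule out other maps,
we cone off some $2$-spheres on which every evaluation map factors through an
interval.  The generator of $H^2(S^2)$ squares to zero, and this then forces its
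pullback to be a multiple of a class coming from an evaluation.

The ingredients have all appeared elsewhere.  Quotients of tori by $\pm1$ are the
classical Kummer construction, whose topology is studied in \cite{Spanier}, and
the self-maps of $S^2$ induced by linear maps go back to Latt\`es; see
\cite{Milnor}.  \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner
\cite{CKMVW} encoded systems of quadratic equations in maps to even-dimensional
spheres, and the view of mapping classes as integer points of a variety is
expressed in \cite{IRMC,PCDF}.  Our variety is the cone over a Veronese variety,
with its classical quadratic equations.  The contribution of this paper is to
combine these so that enough integer points are realized by linear maps.

\subsection*{Outline of the paper}
In Section 2 we collect three standard facts, with proofs.  The spaces are
constructed in Section 3, where we prove Theorem \ref{main} and also obtain a
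growth function with a logarithmic factor.  Section 4 compares them with the
examples of \cite{zoo}.

\section{Technical background}

\subsection{Tori modulo sign} \label{S:tori}

By a \emph{lattice} we mean a finitely generated free abelian group $\Lambda$
with a Euclidean norm on $\Lambda \otimes \R$.  Set
$$T(\Lambda)=(\Lambda \otimes \R)/\Lambda \qquad\text{and}\qquad
K(\Lambda)=T(\Lambda)/\{\pm1\},$$
with the quotient metrics.  A homomorphism of lattices $A:\Lambda \to \Lambda'$
functorially induces a map $K(A):K(\Lambda) \to K(\Lambda')$, whose Lipschitz
constant is at most the operator norm $\|A\|$.

The space $K(\Z)$ is the interval $[0,1/2]$.  The space $K(\Z^2)$ consists of two
squares glued along their boundaries, and we take it as our model of $S^2$.  We
orient it so that $T(\Z^2) \to S^2$ has degree $2$, and let $u \in H^2(S^2;\Z)$
be the positive generator.

If $\Pi_1,\ldots,\Pi_m$ are direct summands of $\Lambda$, then each $K(\Pi_j)$
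embeds in $K(\Lambda)$, and there is a triangulation by flat simplices in which
they are all subcomplexes.  To get one, take a finite set of homomorphisms
$\ell:\Lambda \to \Z$ that includes a system of coordinates and defining
equations for each $\Pi_j$, and cut $\Lambda \otimes \R$ along the hyperplanes
$\ell=n$, $n \in \Z$.  This decomposition into convex polytopes is invariant
under $\Lambda$ and $-1$.  An iterated barycentric subdivision of it descends to
compatible triangulations of $T(\Lambda)$ and $K(\Lambda)$.

\begin{lem} \label{lem:K}
  The space $K(\Lambda)$ is simply connected, $H^3(K(\Lambda);\Q)=0$, and the
  pullback $H^2(K(\Lambda);\Q) \to H^2(T(\Lambda);\Q)$ is an isomorphism.
\end{lem}
\begin{proof}
  An edge loop based at $[0]$ lifts to a path in $T(\Lambda)$, which is closed
  because $[0]$ has only one preimage.  So every class in $\pi_1(K(\Lambda))$ is
  represented by a loop $s \mapsto [sa]$, $0 \leq s \leq 1$, with
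  $a \in \Lambda$.  Since $[sa]=[(1-s)a]$, this loop retraces itself and is
  nullhomotopic.

  For a simplicial action of a finite group, pullback identifies the rational
  cohomology of the quotient with the invariant classes
  \cite[\S III.2]{Bredon}.  As $-1$ acts on $H^i(T(\Lambda);\Q)$ by $(-1)^i$, the
  other two claims follow.
\end{proof}

We identify $H^2(T(\Lambda);\Z)$ with the group of alternating bilinear forms
$\omega:\Lambda \times \Lambda \to \Z$.  Here $\omega(a,b)$ is the value of the
class on the $2$-torus $(s,s') \mapsto sa+s'b$.  The cup product is the wedge
product, so $\omega^2=0$ means that for all $a,b,c,e \in \Lambda$,
\begin{equation} \label{plucker}
  \omega(a,b)\omega(c,e)-\omega(a,c)\omega(b,e)+\omega(a,e)\omega(b,c)=0.
\end{equation}

\subsection{Maps to the $2$-sphere}

The next lemma lets us count cohomology classes in place of homotopy classes.
\begin{lem} \label{lem:fibers}
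  Let $X$ be a connected finite complex with $H^3(X;\Q)=0$.  Then the fibers of
  the map $[X,S^2] \to H^2(X;\Q)$, $[f] \mapsto f^*u$, have uniformly bounded
  size.
\end{lem}
\begin{proof}
  The kernel of $H^2(X;\Z) \to H^2(X;\Q)$ is finite, so we may fix the integral
  class $f^*u$.  This fixes the homotopy class of the map to the Postnikov stage
  $\mathbb{C}P^\infty$ of $S^2$.  At the $i$th stage, the homotopy classes lifting
  a given one, if there are any, form a single orbit of $H^i(X;\pi_i(S^2))$.  So
  there are at most
  $$\prod_{i=3}^{\dim X} \#H^i(X;\pi_i(S^2))$$
  possibilities for $[f]$.  The factor with $i=3$ is finite by hypothesis.  The
  others are finite because $\pi_i(S^2)$ is finite for $i \geq 4$ \cite{Serre}.
\end{proof}

\subsection{The Veronese equations} \label{S:ver}

Fix positive integers $k$ and $d$, and let $U$ be the group of homogeneous
polynomials of degree $d$ in $\Z[x_1,\ldots,x_k]$.
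\begin{lem} \label{lem:ver}
  Let $B:U \times U \to \Z$ be a nonzero bilinear form such that
  \begin{enumerate}[(i)]
  \item $B(P,Q)=B(R,S)$ whenever $PQ=RS$;
  \item $B(P,Q)B(R,S)=B(P,S)B(R,Q)$ for all $P,Q,R,S \in U$.
  \end{enumerate}
  Then $B(P,Q)=tP(v)Q(v)$ for some nonzero $t \in \Z$ and nonzero $v \in \Z^k$.
\end{lem}
\begin{proof}
  The form is symmetric by (i) and has rank one by (ii).  Hence
  $B(P,Q)=t\xi(P)\xi(Q)$ for a nonzero $t \in \Q$ and a nonzero homomorphism
  $\xi:U \to \Q$.  The coefficients of $\xi((c_1x_1+\cdots+c_kx_k)^d)$, as a
  polynomial in the $c_i$, are positive multiples of the values of $\xi$ on
  monomials.  So $\xi(z^d) \neq 0$ for some integer linear form $z$, and after
  rescaling $\xi$ and $t$ we have $\xi(z^d)=1$.

  Put $v_i=\xi(x_iz^{d-1})$.  If $F$ is homogeneous of degree $d-1$, then (i)
  applied to $(x_iF)(z^d)=(x_iz^{d-1})(zF)$ gives $\xi(x_iF)=v_i\xi(zF)$.  Using
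  this $d$ times, we find
  $$\xi(x_{i_1} \cdots x_{i_d})=v_{i_1} \cdots v_{i_d}.$$
  Thus $\xi$ is evaluation at a nonzero $v \in \Q^k$.  Rescale $v$ and $t$ so
  that $v$ is a primitive integer vector.  Then $y(v)=1$ for some integer linear
  form $y$, and so $t=B(y^d,y^d)$ is an integer.
\end{proof}

\section{The examples}

With $k$, $d$ and $U$ as in \S\ref{S:ver}, let $\Lambda=U \oplus U$, normed so
that the monomial basis is orthonormal.  Implicit constants may depend on $k$,
$d$ and the choices made in defining $X_{k,d}$ below, but on nothing else.  For
$a=(a_1,a_2)$ and $b=(b_1,b_2)$ in $\Lambda$, write
$$\det(a,b)=a_1b_2-a_2b_1 \in \Z[x_1,\ldots,x_k].$$
Let $W \subset \bigwedge^2(\Lambda \otimes \Q)$ be the span of all $a \wedge b$
with $\det(a,b)=0$, and choose from among these a basis
$a^1 \wedge b^1,\ldots,a^m \wedge b^m$ of $W$.  Each
$\Pi_j=\Lambda \cap (\Q a^j+\Q b^j)$ is a direct summand of rank $2$ on which
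$\det$ vanishes identically.  It gives an embedded $2$-sphere
$\Sigma_j=K(\Pi_j) \subset K(\Lambda)$.  Triangulate as in \S\ref{S:tori}, and
attach a simplicial cone to each of these spheres:
$$X_{k,d}=K(\Lambda) \cup C\Sigma_1 \cup \cdots \cup C\Sigma_m.$$
We give $X_{k,d}$ the path metric in which all simplices are standard.  Lipschitz
bounds for maps out of $X_{k,d}$ can then be checked one simplex at a time, and
on the simplices of $K(\Lambda)$ we may use the original flat metric at the cost
of a constant factor.

Theorem \ref{main} follows from the next statement on writing $r=k/d$.  For
instance, $[X_{5,2},S^2]$ has growth $\Theta(L^{5/2})$.
\begin{thm} \label{thm:kd}
  The complex $X=X_{k,d}$ is simply connected.  If $k>2d$, then
  $g_{[X,S^2]}(L)=\Theta(L^{k/d})$.
\end{thm}
\begin{proof}
  Simple connectivity follows from Lemma \ref{lem:K} and van Kampen's theorem.
  With rational coefficients, the exact sequence of the pair $(X,K(\Lambda))$
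  reads
  $$0 \to H^2(X) \to H^2(K(\Lambda)) \to \bigoplus_{j=1}^m H^2(\Sigma_j)
  \to H^3(X) \to 0.$$
  By Lemma \ref{lem:K}, the middle arrow can be identified with the map
  $\omega \mapsto (\omega(a^j,b^j))_j$ on rational alternating forms.  It is onto
  because the $a^j \wedge b^j$ are linearly independent.  Therefore
  $H^3(X;\Q)=0$, and $H^2(X;\Q)$ injects into $H^2(T(\Lambda);\Q)$.

  For a map $f:X \to S^2$, let $\omega_f \in H^2(T(\Lambda);\Z)$ be the pullback
  of $f^*u$ along $T(\Lambda) \to K(\Lambda) \subset X$.  This is a homotopy
  invariant, and by Lemma \ref{lem:fibers} it determines $[f]$ up to boundedly
  many choices.  So it suffices to count the forms $\omega_f$ that arise from
  $L$-Lipschitz maps.

  \medskip\noindent\emph{Upper bound.}
  Since $\Sigma_j$ is coned off, $\omega_f(a^j,b^j)=0$ for all $j$.  Thus
  $\omega_f$ vanishes on $W$, that is, $\omega_f(a,b)=0$ whenever $\det(a,b)=0$.
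  In particular it vanishes on $U \oplus 0$ and on $0 \oplus U$.  It is therefore
  determined by $B(P,Q)=\omega_f((P,0),(0,Q))$, through the formula
  $$\omega_f\bigl((P,S),(R,Q)\bigr)=B(P,Q)-B(R,S).$$
  The left side is zero when $PQ=RS$, so $B$ satisfies condition (i) of Lemma
  \ref{lem:ver}.  Moreover, $u^2=0$ implies $\omega_f^2=0$, and \eqref{plucker}
  for the vectors $(P,0)$, $(0,Q)$, $(R,0)$, $(0,S)$ is exactly condition (ii).
  Hence either $\omega_f=0$, or $B(P,Q)=tP(v)Q(v)$ with $t \in \Z$ and
  $v \in \Z^k$ both nonzero.

  Now $tv_i^{2d}=B(x_i^d,x_i^d)$ is the degree of the composition of $f$ with a
  fixed Lipschitz map from a $2$-torus to $X$.  If $f$ is $L$-Lipschitz, it
  multiplies areas by at most $L^2$.  So $|t|v_i^{2d} \leq M$ for all $i$, where
  $M=CL^2$ and $C$ is a constant.  It follows that $1 \leq |t| \leq M$, and that
  for a given $t$ each $v_i$ takes at most $3(M/|t|)^{1/(2d)}$ values.  The
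  number of possible $\omega_f$ is thus at most
  \begin{equation} \label{count}
    1+2 \cdot 3^k \sum_{1 \leq t \leq M} (M/t)^{k/(2d)}.
  \end{equation}
  For $k>2d$ the series $\sum t^{-k/(2d)}$ converges, and this is $O(L^{k/d})$.

  \medskip\noindent\emph{Lower bound.}
  For $v \in \{1,\ldots,N\}^k$, the homomorphism
  $$\ev_v:\Lambda \to \Z^2, \qquad (P,Q) \mapsto (P(v),Q(v))$$
  has norm $O(N^d)$, so $K(\ev_v):K(\Lambda) \to S^2$ is $O(N^d)$-Lipschitz.  We
  extend this map over each cone $C\Sigma_j$.

  Since $\det$ vanishes on $\Pi_j$, any two vectors in $\ev_v(\Pi_j)$ are
  linearly dependent, and so this subgroup of $\Z^2$ is cyclic.  Hence
  $\ev_v|_{\Pi_j}$ factors as
  $$\Pi_j \xrightarrow{\ \lambda\ } \Z \xrightarrow{\ \mu\ } \Z^2,
  \qquad\text{where}\quad \|\mu\|\,\|\lambda\|=\|\mu\lambda\|=O(N^d).$$
  The restriction of $K(\ev_v)$ to $\Sigma_j$ correspondingly factors through an
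  interval:
  $$\Sigma_j \xrightarrow{K(\lambda)} [0,1/2] \xrightarrow{K(\mu)} S^2.$$
  The function $K(\lambda)$ is $\|\lambda\|$-Lipschitz and vanishes at $[0]$, so
  its values are also $O(\|\lambda\|)$.  If $p$ is the cone point, the formula
  $$(1-s)p+sy \mapsto s \cdot K(\lambda)(y), \qquad
  y \in \Sigma_j,\ 0 \leq s \leq 1,$$
  therefore extends it to an $O(\|\lambda\|)$-Lipschitz function
  $C\Sigma_j \to [0,1/2]$.  Composing with $K(\mu)$ extends $K(\ev_v)$ over the
  cone, with Lipschitz constant $O(\|\mu\|\,\|\lambda\|)=O(N^d)$.

  We have built an $O(N^d)$-Lipschitz map $f_v:X \to S^2$.  As
  $T(\Z^2) \to S^2$ has degree $2$,
  \begin{equation} \label{degrees}
    \omega_{f_v}\bigl((x_i^d,0),(0,x_i^d)\bigr)=2v_i^{2d}.
  \end{equation}
  These numbers determine $v$, so no two of the $N^k$ maps $f_v$ are homotopic.
  Taking $N=\lfloor cL^{1/d} \rfloor$ for a small constant $c>0$ gives
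  $\Omega(L^{k/d})$ classes of $L$-Lipschitz maps.
\end{proof}

The inequality $k>2d$ was used only to sum \eqref{count}.  On the boundary of
this range, the same construction produces a logarithm.
\begin{ex}
  For $X=X_{2,1}$ we have $g_{[X,S^2]}(L)=\Theta(L^2\log L)$.
\end{ex}
\begin{proof}
  Here \eqref{count} is $O(M\log M)$, which gives the upper bound.

  For each $t \geq 1$ there is an $O(\sqrt t)$-Lipschitz map $h_t:S^2 \to S^2$ of
  degree $t$ \cite{GrHED}: take $t$ disjoint squares of side comparable to
  $1/\sqrt t$, wrap each one once around the sphere, and collapse the rest to a
  point.  Let $1 \leq t \leq L^2$, and let $v=(v_1,v_2)$ be a pair of coprime
  positive integers, both at most $L/\sqrt t$.  Then $h_t \circ f_v$ is
  $O(L)$-Lipschitz.  By \eqref{degrees}, its homotopy class determines $2tv_1^2$
  and $2tv_2^2$, hence their greatest common divisor $2t$, and hence $v$.
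  Coprime pairs have positive density, so we get
  $\Omega(\sum_{t \leq L^2} L^2/t)=\Omega(L^2\log L)$ classes.
\end{proof}

\section{Comparison of mechanisms}

In \cite{zoo}, Gromov's prediction is traced to two assumptions.  One is that
integral classes are evenly distributed among rational ones.  The other is that
an integral class has an $O(L)$-Lipschitz representative as soon as its rational
invariants obey the evident bounds.  Manin's examples violate the second, because
the degree on the top cell imposes an additional inequality.

Our fractional exponents come instead from the distribution of integral classes.
The forms $B$ of Lemma \ref{lem:ver} lie on a cone of dimension $k$, but for
$k>2d$ this cone has only $\Theta(M^{k/(2d)})$ integer points of size at most
$M$.  Thus the argument proves the existence theorems of \cite{zoo} and
\cite{scal} in full, but it does not compute the growth of the particular spaces
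used there, nor does it show that the second assumption can fail.

\begin{thebibliography}{CKMVW14}

\bibitem[BM22]{scal}
A.~Berdnikov and F.~Manin, \emph{Scalable spaces}, Invent. Math. \textbf{229}
(2022), 1055--1100; arXiv:1912.00590.

\bibitem[Bre72]{Bredon}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic
Press, 1972.

\bibitem[\v{C}KMVW14]{CKMVW}
M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'inek, and U.~Wagner,
\emph{Extendability of continuous maps is undecidable}, Discrete Comput. Geom.
\textbf{51} (2014), 24--66; arXiv:1302.2370.

\bibitem[Gro78]{GrHED}
M.~Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom.
\textbf{13} (1978), 303--310.

\bibitem[Gro99]{GrMS}
M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces},
Progress in Mathematics, vol.~152, Birkh\"auser, 1999.

\bibitem[Man19]{PCDF}
F.~Manin, \emph{Plato's cave and differential forms}, Geom. Topol. \textbf{23}
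(2019), 3141--3202; arXiv:1801.00335.

\bibitem[Man20]{zoo}
F.~Manin, \emph{A zoo of growth functions of mapping class sets}, J. Topol. Anal.
\textbf{12} (2020); arXiv:1805.12575.

\bibitem[MW20]{IRMC}
F.~Manin and S.~Weinberger, \emph{Integral and rational mapping classes}, Duke
Math. J. \textbf{169} (2020), 1943--1969; arXiv:1802.05784.

\bibitem[Mil06]{Milnor}
J.~Milnor, \emph{On Latt\`es maps}, Dynamics on the Riemann sphere, Eur. Math.
Soc., 2006, pp.~9--43; arXiv:math/0402147.

\bibitem[Pan25]{Pansu}
P.~Pansu, \emph{Th\'eorie de l'homotopie quantitative}, S\'eminaire Bourbaki,
expos\'e 1232 (2025); arXiv:2503.20335.

\bibitem[Ser51]{Serre}
J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es}, Ann. of Math.
\textbf{54} (1951), 425--505.

\bibitem[Spa56]{Spanier}
E.~Spanier, \emph{The homology of Kummer manifolds}, Proc. Amer. Math. Soc.
\textbf{7} (1956), 155--160.

\end{thebibliography}
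\end{document}
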